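# Testing Suffices for Learning with Arbitrary Covariate Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under arbitrary distribution shift, a learner may be allowed to abstain on individual test points (*PQ learning*) or on the whole test distribution (*TDS learning*). Goel, Shetty, Stavropoulos and Vasilyan used spectral outlier removal to obtain PQ learners and tolerant TDS learners. Their results, and later improvements, need a well-concentrated training marginal and low-degree polynomial structure.

We show that, for every training distribution, **every TDS learner can be efficiently converted into a PQ learner and into a tolerant TDS learner**. Such an equivalence was previously known only for distribution-free learners and close variants. A TDS learner with error $\gamma$ and $m$ samples yields PQ error $\gamma/(4\eta)+\epsilon$ at rejection rate $\eta$, and TDS error $\gamma+\theta/2+\epsilon$ at tolerance $\theta$. For fixed accuracy and confidence, the conversions use $O(m^2)$ samples. The constants $1/4$ and $1/2$ and the exponent $2$ are all optimal. The main tool is an outlier removal procedure that works for an arbitrary test, given as a black box.

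## 1 Introduction

A classifier trained on a marginal $D$ can fail badly on a different marginal $Q$, and without test labels the failure may go unnoticed. Two frameworks address this by letting the learner abstain.

**PQ learning** [GKKM20] asks for a hypothesis together with a *selector* that decides where to predict. The predictions must be accurate under $Q$, and the selector may reject only an $\eta$ fraction of $D$.

**TDS learning** [KSV24a] lets the learner reject $Q$ altogether, provided that it accepts when $Q=D$. It is *$\theta$-tolerant* if it accepts whenever $d_{\rm TV}(D,Q)\le\theta$.

PQ learning implies TDS learning and appears to be much stronger. A TDS learner only has to notice a shift, whereas a PQ learner has to locate it. Goel et al. [GSSV24] located shifts with a filter for polynomial second moments, and Chandrasekaran et al. [CGK+26] with a filter for Chow parameters. Each filter is built for one kind of test. As noted in [CGK+26], several TDS algorithms have no known PQ or tolerant counterpart.

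### 1.1 Our results

We give one filter for all tests and all distributions (Theorem 3.1). It has three main consequences.

**Equivalence of the models.** TDS learning, tolerant TDS learning and PQ learning are polynomially equivalent for every training distribution (Theorems 4.1 and 5.1). The losses in error and sample size are optimal (Section 6).

**Sharp polynomial outlier removal.** The main theorem of [GSSV24] bounds polynomial second moments within a factor $200/\alpha$, rejects about $\alpha\, d_{\rm TV}(D,Q)$ of $D$, and assumes that $D$ is tame. We remove the assumption and obtain the optimal factor $(1+\alpha)^2/(4\alpha)$ (Corollary 3.2).

**New learners.** Table 1 gives examples. Row 2 applies Theorem 4.1 to the polynomial-time TDS learner of [KSV24a] with error $O(\lambda)+\epsilon$. Row 3 applies it to the $\mathrm{poly}(d)2^{\mathrm{poly}(k/\epsilon)}$-time TDS learner of [KSV24b].

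| Concept class | $D$ | Previous PQ runtime | This work |
|---|---|---|---|
| Halfspaces | Gaussian | $d^{\tilde O(1/\zeta^2)}$ | $d^{O(\log(1/\zeta))}$ |
| Homogeneous halfspaces | Gaussian | $d^{\tilde O(1/\zeta^2)}$ | $\mathrm{poly}(d/\zeta)$ |
| Intersections of $k$ homogeneous halfspaces | Gaussian | $d^{\mathrm{poly}(k/\zeta)}$ | $\mathrm{poly}(d)2^{\mathrm{poly}(k/\zeta)}$ |
| $\zeta$-$\mathcal L_1$ sandwiching degree $k$ | Arbitrary | hypercontractive $D$ only | $\mathrm{poly}(d^k/\zeta)$ |

*Table 1: PQ learning with error $O(\lambda/\eta)+\epsilon$ and rejection rate $\eta$. Here $\zeta=\epsilon\eta$, and $\lambda$ is the optimal joint error (Section 2). Row 3 is realizable and assumes that each training label has probability at least $\zeta$. The other rows are agnostic.*

The optimal constants use randomized selectors and hypotheses, which are also used in [KPSV26, Sta26]. The reductions have deterministic versions, with $1$ in place of both $1/4$ and $1/2$.

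**Application: Testable Agnostic Learning.** Given a sampler for $D$, every tester-learner in the sense of [RV23] can also be made $\theta$-tolerant, at an additive cost of $\theta+\epsilon$ in its error (Appendix D).

### 1.2 Our Techniques

A TDS learner need only accept $D$ itself, and deleting points from $Q$ may never produce anything resembling $D$. Our first idea is to *add* points as well. We look for weights $s,v:X\to[0,1]$ such that the learner accepts
$$\nu=\tfrac1R\,sQ+(1-v)D .$$
Its hypothesis is then accurate on $\nu$, and hence, up to a factor $R$, on the selected part $sQ$. If the learner rejects, a hybrid argument produces a function that separates $\nu$ from $D$, and we use this function in a boosting step. We keep $v=1$ wherever $s<1$. This forces $\mathbb E_D[1-s]\approx\frac1R\mathbb E_Q[s(1-s)]\le\frac1{4R}$.

The usual hybrid argument has advantage $1/m$, which leads to $m^2$ rounds with at least $m$ samples each. Our second idea is to smooth the test by deleting half of its input at random. The resulting distinguisher still has advantage $\Omega(1/m)$, but its second moment is $O(1/m)$. Thus $O(m)$ rounds suffice.

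### 1.3 Related work

**PQ Learning.** The algorithms of [GKKM20, KK21] rely on learning oracles. The first dimension-efficient ones are in [GSSV24], whose filter builds on [DKS18] and was developed further in [KSTV25]. The best previous general result [CGK+26] assumes $\mathcal L_1$ sandwiching and a hypercontractive marginal. Its error is $\mathrm{err}_{\rm test}(f)+(\mathrm{err}_{\rm train}(f)+\mathrm{opt})/\eta+\epsilon$, where $f$ is jointly optimal and $\mathrm{opt}$ is the best training error.

**TDS Learning.** The closest work is by Klivans, Patel, Stavropoulos and Vasilyan [KPSV26], who reduce PQ learning to *distribution-free* TDS learning. The idea of extracting weak distinguishers from a rejecting TDS learner is theirs. Their reduction trains on conditioned versions of $D$, so it does not apply to a learner designed for, say, the Gaussian. It loses no factor $1/\eta$; we show that this loss is unavoidable for a fixed $D$. Non-tolerant TDS learners from $\mathcal L_1$ sandwiching appear in [CKK+24] and, with error $\lambda+\epsilon$, in [Sta26].

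**Boosting and Indistinguishability.** Boosting against distinguishers underlies the dense model theorem and related regularity and hardcore lemmas [RTTV08, TTV09, MT10], as well as multiaccuracy [HKRR18]. Our capped exponential weights and potential come from MadaBoost [DW00, KK09].

## 2 Preliminaries

**Notation.** For a measure $\mu$ on $X$, we write $|\mu|$ for its mass and $s\mu$ for the measure with density $s$ relative to $\mu$. We set $\ell=\lceil\log_2(2/\delta)\rceil$, and $C$ denotes a sufficiently large absolute constant. Functions are measurable, and real arithmetic has unit cost. Time bounds hold on all inputs.

**Learning Setting.** The distributions $D^{\rm train}$ and $D^{\rm test}$ on $X\times\{0,1\}$ have marginals $D$ and $Q$. The learner receives labeled samples from $D^{\rm train}$ and unlabeled samples from $Q$. A hypothesis $h:X\to[0,1]$ gives the probability of predicting $1$, so its error is $\mathbb E|h(x)-y|$. For a class $\mathcal F$ of Boolean functions, let
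$$\lambda=\inf_{f\in\mathcal F}\big(\mathrm{err}_{\rm train}(f)+\mathrm{err}_{\rm test}(f)\big).$$

A *PQ learner* outputs $h$ and a selector $s:X\to[0,1]$, which gives the probability of making a prediction. Its *error* is $\mathbb E_{D^{\rm test}}[s(x)|h(x)-y|]$, and its *rejection rate* is $\mathbb E_D[1-s]$. We call $h$ or $s$ *deterministic* if it is $\{0,1\}$-valued.

Let $\mathcal E$ be a nondecreasing function with values in $[0,1]$. A *TDS learner* for $\mathcal F$ on $D^{\rm train}$, with error $\mathcal E$ and failure probability $\delta$, satisfies:

- *(soundness)* For every $D^{\rm test}$, the probability that it accepts and outputs $h$ with $\mathrm{err}_{\rm test}(h)>\mathcal E(\lambda)$ is at most $\delta$.
- *(completeness)* If $Q=D$, it accepts with probability at least $1-\delta$.

A realizable learner with error $\gamma$ has $\mathcal E(0)=\gamma$ and $\mathcal E=1$ elsewhere. Our reductions never change $D^{\rm train}$ and access it only through samples, so they preserve any promise about it.

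## 3 Outlier Removal Procedure

A *test* $T$ is a randomized algorithm that accepts or rejects a list of $m$ points. Its randomness may include samples of its own. Running $T$ on a distribution means running it on $m$ independent draws.

**Theorem 3.1 (Outlier Removal for Arbitrary Tests, see Appendix A).** *Let $D,Q$ be arbitrary distributions, and let $T$ accept $D$ with probability at least $0.9$. Let $R\ge1/2$, $\beta,\delta\in(0,1/2)$ and $M=\lceil C(m+\beta^{-2}+\ell)\rceil$. Algorithm 1 uses $O(M^2\ell)$ samples from $D$ and $Q$, $O(M\ell)$ draws of the randomness of $T$, and $\mathrm{poly}(M)$ time and calls to $T$. It outputs $s,v:X\to[0,1]$, computable with $\mathrm{poly}(M)$ time and calls to $T$. With probability at least $1-\delta$:*

**(a)** *The measure $\nu=\frac1R sQ+(1-v)D$ satisfies $\big||\nu|-1\big|\le\beta$, and $T$ accepts $Q^*=\nu/|\nu|$ with probability at least $1/2$.*

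**(b)** *$\mathbb E_D[1-s]\le\frac1{4R}+\beta$.*

**(c)** *If $R\ge1$, then*
$$\mathbb E_D[1-s]\le(\sqrt R-\sqrt{R-1})^2\,d_{\rm TV}(D,Q)+\beta,\qquad \mathbb E_Q[1-s]\le d_{\rm TV}(D,Q)+R\beta .$$

**(d)** *The set $A=\{s<1\}$ satisfies $D(A)\le Q(A)/R+\beta$.*

Taking $T$ to be a moment test gives the following.

**Corollary 3.2 (see Appendix B).** *Let $V$ be the span of $r$ efficiently computable functions, let $D,Q$ be arbitrary, and let $\alpha,\epsilon\in(0,1]$. In time $\mathrm{poly}(r,1/\alpha,1/\epsilon,\ell)$ one can find a selector $s$ such that, with probability at least $1-\delta$,*
$$\mathbb E_Q[sq]\le(R+\epsilon)\,\mathbb E_D[q]\ \text{ for all nonnegative }q\in V,\qquad \mathbb E_D[1-s]\le\alpha\,d_{\rm TV}(D,Q)+\epsilon,$$
*where $R=(1+\alpha)^2/(4\alpha)$. A deterministic selector achieves $R=1+1/\alpha$.*

**Comparison with [GSSV24].** For polynomials of degree at most $2k$ and $q=p^2$, this is their Theorem 3.1 without tameness and with $R+\epsilon$ in place of $200/\alpha$. The factor is optimal as $\epsilon\to0$. To see this, take $X=\{0,1\}$, $Q(1)=1$ and $D(1)=2\alpha/(1+\alpha)$. The rejection bound forces $s(1)\ge(1+\alpha)/2$, and then $q=x^2$ forces $R\ge(1+\alpha)^2/(4\alpha)$.

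**The algorithm.** Let $\sigma(a)=\min(1,e^a)$. For a bounded score $p:X\to\mathbb R$, define
$$s=\sigma(-p),\quad v=\sigma(p),\quad A=\{p>0\},\quad \nu_p=\tfrac1RsQ+(1-v)D,\quad \rho_p=D .$$
(The reference distribution $\rho_p$ depends on $p$ only in Appendix D.) Let $\mathcal T_p$ consist of the functions $1$, $\mathbf 1_A$, $1-s$ and, if $R\ge1$, the function $t^*$ that equals $(1-s)/(1-s/R)$ on $A$ and $0$ elsewhere. All of these take values in $[0,1]$.

To handle unnormalized measures, we add a blank symbol $\bot$, at which all functions on $X$ are set to zero. For $|\mu|\le3$, let $\bar\mu$ be the distribution that equals $\mu/3$ on $X$ and puts its remaining mass on $\bot$. By rejection sampling, a draw from $\bar\nu_p$ costs at most one sample. For $z\in(X\cup\{\bot\})^M$, the list $z_S$ has the entries outside $S\subseteq[M]$ blanked, and $z^{i\to x}$ has entry $i$ replaced by $x$.

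The *augmented test* $F_p$ has as its randomness that of $T$, together with independent $x_1,\dots,x_M\sim\rho_p$. It outputs $F_p(z)=1$ (reject) if any of the following holds, and $0$ otherwise:

- $z$ has fewer than $m$ non-blank entries;
- $T$ rejects the first $m$ non-blank entries;
- for some $t\in\mathcal T_p$, the statistic $W_t=\frac6M\sum_it(z_i)-\frac1M\sum_it(x_i)$ has $|W_t|>\beta/2$.

Let $\mathrm{rej}_p(\mu)=\mathbb E[F_p(z_S)]$, where $z\sim\bar\mu^M$ and $S$ is uniform.

> **Algorithm 1: Outlier Removal**
>
> 1. Set $p=0$ and $N=40000M$. Choose $J$ uniformly from $\{0,\dots,N-1\}$.
> 2. Repeat $J$ times:
>    - Draw the randomness of $F_p$ and fix it, obtaining a function $F$.
>    - Draw $\tau\in(0,1)$ with density $1/(\pi\sqrt{\tau(1-\tau)})$, and draw $z\sim((1-\tau)\bar\rho_p+\tau\bar\nu_p)^M$.
>    - Draw $i\in[M]$ and $S_1,\dots,S_M\subseteq[M]$ uniformly and independently.
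>    - Replace $p$ by $p+u/200$, where
> $$u(x)=\frac{\sqrt{\tau(1-\tau)}}{2M}\sum_{k=1}^M\Big(F\big((z^{i\to x})_{S_k\cup\{i\}}\big)-F\big(z_{S_k\setminus\{i\}}\big)\Big).$$
> 3. Estimate $\mathrm{rej}_p(\nu_p)$ from $C\ell$ independent runs. If the estimate is at most $0.4$, output $s,v$. Otherwise restart, making at most $\ell$ attempts.

## 4 Selective Classification with Arbitrary Covariate Shift

**Theorem 4.1 (TDS Implies PQ).** *Let $\mathcal A$ be a TDS learner for $\mathcal F$ on $D^{\rm train}$ with error $\mathcal E$, failure probability $\delta\le0.1$ and sample complexity $m$. Let $\epsilon\in(0,1)$, $\eta\in(0,1/2]$ and $M=m+\epsilon^{-2}\eta^{-4}+\ell$. There is a PQ learner that uses $O(M^2\ell)$ samples and $\mathrm{poly}(M)$ time and calls to $\mathcal A$. For each $f\in\mathcal F$, with probability at least $1-5\delta$, its rejection rate is at most $\eta$ and its error is at most*
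$$\mathrm{err}_{\rm test}(f)+\frac{\mathcal E(\mathrm{err}_{\rm train}(f))}{4\eta}+\epsilon .$$
*A deterministic selector achieves the same with $\eta$ in place of $4\eta$.*

*Proof.* Let $T$ draw a labeled training sample and run $\mathcal A$ on that sample and the given test points. Apply Theorem 3.1 with $\beta=\epsilon\eta^2/8$ and $R=1/(4(\eta-\beta))$, and condition on a successful outcome. By (b), the rejection rate is at most $\eta$.

Run $\mathcal A$ on fresh samples from $D^{\rm train}$ and $Q^*$, at most $\ell$ times, and let $h$ be its first accepted hypothesis. By (a), some run accepts except with probability $\delta/2$. By a Chernoff bound, $O(m\ell)$ draws from $\bar\nu$ supply the test samples except with probability $\delta/2$.

Since $\mathcal A$ sees no test labels, we may apply its soundness to $Q^*$ labeled by $f$. This instance has joint error at most $\mathrm{err}_{\rm train}(f)$. Run $j$ is reached with probability at most $2^{1-j}$. So, except with probability $2\delta$,
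$$\mathbb E_{Q^*}|h-f|\le\mathcal E(\mathrm{err}_{\rm train}(f)).$$
As measures, $sQ\le R(1+\beta)Q^*$. The triangle inequality now gives
$$\mathbb E_{D^{\rm test}}\big[s\,|h-y|\big]\le\mathrm{err}_{\rm test}(f)+R(1+\beta)\,\mathcal E(\mathrm{err}_{\rm train}(f)).\tag{1}$$
Finally, $R(1+\beta)-\frac1{4\eta}=\frac{\beta(1+\eta)}{4\eta(\eta-\beta)}\le\epsilon/8$.

For the deterministic version, take $R=1/(\eta-\beta)$ and output $g=\mathbf 1\{s=1\}$. Part (d) bounds its rejection rate by $\eta$, and (1) applies because $g\le s$. ∎

### 4.1 PQ Learning of Halfspaces

Goel et al. learn general halfspaces in quasi-polynomial time in the realizable case. We match that runtime in the agnostic case.

**Theorem 4.2 (see Appendix C.1).** *Let $D$ be the standard Gaussian on $\mathbb R^d$, $d\ge2$, and let $\epsilon,\eta\in(0,1/2]$. Halfspaces can be PQ learned with error $O(\lambda/\eta)+\epsilon$, rejection rate $\eta$ and failure probability $\delta$ in time $d^{O(\log(1/(\epsilon\eta)))}\mathrm{poly}(\ell)$. The hypothesis and selector are deterministic.*

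The proof applies Corollary 3.2 to piecewise polynomials on thin slabs parallel to a learned halfspace.

### 4.2 PQ for Classes with Low Sandwiching Degree

Let $V$ be the span of $r$ efficiently computable functions, with $1\in V$. For $\gamma\in[0,1]$, say that $\mathcal F$ is *$\gamma$-sandwiched in $V$* if every $f\in\mathcal F$ has $p_-,p_+\in V$ with $p_-\le f\le p_+$ and $\mathbb E_D[p_+-p_-]\le\gamma$. We assume nothing else about $D$ or about the coefficients of $p_\pm$.

**Proposition 4.3 (see Appendix C.2).** *If $\mathcal F$ is $\gamma$-sandwiched in $V$, it has a TDS learner with error $\lambda+\gamma+\epsilon$ that runs in time $\mathrm{poly}(r,1/\epsilon,\ell)$.*

Applying Theorem 4.1 to this learner, with additive errors $\epsilon/2$ and $\epsilon\eta$ respectively, gives the following.

**Theorem 4.4 (PQ Learning via Sandwiching).** *If $\mathcal F$ is $\gamma$-sandwiched in $V$ and $\eta\le1/2$, there is a PQ learner running in time $\mathrm{poly}(r,1/(\epsilon\eta),\ell)$. For each $f\in\mathcal F$, with probability at least $1-\delta$, its rejection rate is at most $\eta$ and its error is at most*
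$$\mathrm{err}_{\rm test}(f)+\frac{\mathrm{err}_{\rm train}(f)+\gamma}{4\eta}+\epsilon .$$

## 5 Tolerant TDS Learning

Setting $R=1$ gives tolerance with no multiplicative loss.

**Theorem 5.1 (TDS Implies Tolerant TDS).** *Let $\mathcal A$ be as in Theorem 4.1, let $\theta\in[0,1)$, $\epsilon\in(0,1)$ and $M=m+\epsilon^{-2}+\ell$. There is a $\theta$-tolerant TDS learner with failure probability $5\delta$ that uses $O(M^2\ell)$ samples and $\mathrm{poly}(M)$ time and calls to $\mathcal A$. For each $f\in\mathcal F$, it is sound with error*
$$\mathrm{err}_{\rm test}(f)+\mathcal E(\mathrm{err}_{\rm train}(f))+\theta/2+\epsilon .$$
*With $\theta$ in place of $\theta/2$, it can return a hypothesis of $\mathcal A$ unchanged.*

*Proof.* Apply Theorem 3.1 to the same test, with $R=1$ and $\beta=\epsilon/10$. Estimate $\mathbb E_Q[1-s]$ to within $\beta$, and reject if the estimate exceeds $\theta+2\beta$. By (c), this does not happen when $d_{\rm TV}(D,Q)\le\theta$.

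If we do not reject, then $\mathbb E_Q[1-s]\le\theta+3\beta$. Obtain $h$ as in Theorem 4.1 and output $h'=sh+(1-s)/2$. Since $|h'-y|=s|h-y|+(1-s)/2$, the bound follows from (1). For the last claim, use $|h-y|\le s|h-y|+(1-s)$. ∎

For $\gamma$-sandwiched classes this gives error $\lambda+\gamma+\theta/2+\epsilon$ under any marginal. The bound in [GSSV24] is $O(\lambda)+2\theta+\epsilon$.

## 6 Optimality

The next theorem sharpens the $\Omega(\sqrt\lambda)$ trade-off of [GKKM20]. Hiding the test distribution on a random subset is a device used in [RV23, GKK23].

**Theorem 6.1 (Optimal Error).** *Fix integers $2\le J\le K$, and put $\gamma=1/K$, $\eta=J/(2K)$ and $\theta=1-J/K$. For every $n$ there are a marginal and a class $\mathcal F_n$ that is $\gamma$-sandwiched in a space of dimension $K+1$, with the following properties. Even in the realizable case, among learners with $o(n^{1/3})$ samples and failure probability $\delta$:*

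- *every PQ learner with rejection rate $\eta$ has error at least $\gamma/(4\eta)-K\delta-o(1)$;*
- *every $\theta$-tolerant TDS learner has error at least $\gamma+\theta/2-2\delta-o(1)$.*

*The class $\mathcal F_1$ is $0$-sandwiched. For it, the same bounds hold without the $o(1)$ terms, for any number of samples, on instances where some $f$ has training error $\gamma$ and test error $0$.*

By Proposition 4.3, $\mathcal F_n$ has a realizable TDS learner with error $\gamma+\epsilon$ whose sample size is independent of $n$. Thus the constants $1/4$ and $1/2$ in Theorems 4.1, 4.4 and 5.1 cannot be improved.

*Proof.* Take disjoint blocks $B_0,\dots,B_K$ of size $n$, and let $D$ be uniform on $B_1\cup\dots\cup B_K$. Let $\mathcal F_n$ consist of the Boolean functions supported in $B_0\cup B_j$ for some $j\ge1$. Such a function lies between $0$ and $\mathbf 1_{B_0}+\mathbf 1_{B_j}$. So the class is $\gamma$-sandwiched in the span of the block indicators, and for $n=1$ it lies in that span.

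Let $Q_0$ be uniform within each block. For PQ learning, it gives mass $1/J$ to each of $B_1,\dots,B_J$. For tolerant learning, it gives mass $1/K$ to each of these blocks and mass $\theta$ to $B_0$.

In the *ideal experiment*, all training labels are $0$ and the test marginal is $Q_0$. Test labels are given by $f^*=\mathbf 1_{B_j}+c\mathbf 1_{B_0}$, for independent uniform $j\in[J]$ and $c\in\{0,1\}$. The learner's view is that of the realizable instance with target $0$, and is independent of $(j,c)$. Any prediction is therefore wrong with probability at least $1/J$ on $B_1,\dots,B_J$, and with probability $1/2$ on $B_0$.

In the PQ case, $Q_0\le D/(2\eta)$ and the expected rejection rate is at most $\eta+\delta$. So the expected error is at least
$$\frac1J\Big(1-\frac{\eta+\delta}{2\eta}\Big)=\frac\gamma{4\eta}-\frac{K\delta}{J^2}.$$
In the tolerant case, $d_{\rm TV}(D,Q_0)=\theta$. So the expected error, counted as zero upon rejection, is at least $(1-\delta)(\gamma+\theta/2)$. The expected error exceeds the guaranteed error by at most $\delta$, which proves the claim for $\mathcal F_1$.

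For the realizable claim, draw a list of $k=\lceil n^{2/3}\rceil$ independent uniform points from each block. Let $Q$ choose a block as $Q_0$ does, and then a uniform entry of that block's list. The target equals $f^*$ on listed points and $0$ elsewhere. Consider the learner's $N$ samples together with one further labeled test point. Except with probability $O(N^2/k+Nk/n)=o(1)$, no list entry is used twice and all training labels are $0$. The joint law is thus within $o(1)$ of the ideal one in total variation, so the same bounds hold up to $o(1)$. ∎

**Theorem 6.2 (Optimal Sample Overhead).** *Fix $\gamma\in(0,1/40]$, and let $\gamma n$ be an integer. Some class on $n$ points has a realizable TDS learner with error $2\gamma$ and $O_\gamma(\sqrt n\,\ell)$ samples, while every PQ learner for it with error $1/10$, rejection rate $1/2$ and failure probability $1/20$ needs more than $\gamma n/20$ samples.*

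*Proof.* Let $D$ be uniform on $[n]$, and take the indicators of sets of size at most $\gamma n$. One can distinguish $Q=D$ from $d_{\rm TV}(D,Q)>\gamma$ with $O_\gamma(\sqrt n\,\ell)$ samples [Pan08]. The TDS learner does so and outputs $h=0$.

For the lower bound, let $Q$ be uniform on a random set $Y$ of size $\gamma n$. Let the target be uniformly random on $Y$ and zero elsewhere. Suppose the learner takes at most $\gamma n/20$ samples, and let $U$ be the set of points it has not seen. Given its view, a fresh test point lies in $U$ with probability at least $0.95$. By symmetry, it is then uniform on $U$ and has an unbiased label. The average of $s$ on $U$ is at least $\mathbb E_D[s]-0.05$, and $\mathbb E_D[s]$ has expectation at least $0.45$. The expected error is therefore at least $\frac12\cdot0.95\cdot0.4=0.19$, which exceeds $\frac1{10}+\frac1{20}$. ∎

**Limitations and Future Work.** Our test points are independent draws from an arbitrary distribution; we do not treat test sets edited by an adaptive adversary. We have not optimized the runtime or the polynomial dependence on $1/\epsilon$ and $1/\eta$. Our tolerance is relative to a marginal that can be sampled. The question of [GSSV24] about tolerance around an unknown member of a family is not settled here.

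## Appendix A: Analysis of the Outlier Removal Procedure

The two lemmas below use only the following properties:

- $|\nu_p|\le3$;
- $\rho_p$ is a distribution that $T$ accepts with probability at least $0.9$;
- $\mathcal T_p$ consists of at most four $[0,1]$-valued functions, including $1$.

**Lemma A.1 (Low-Variance Hybrid Argument).** *Given $p$, the function $u$ in Algorithm 1 satisfies $|u|\le1/4$ and*
$$\mathbb E\int u\,d(\nu_p-\rho_p)=\frac{3}{\pi M}\big(\mathrm{rej}_p(\nu_p)-\mathrm{rej}_p(\rho_p)\big),\qquad \mathbb E\int u^2\,d(\nu_p+\rho_p)\le\frac9{8M}.$$

*Proof.* The bound on $|u|$ is immediate. Drop the subscript $p$ and condition on $F$. Put
$$\bar F(z)=\mathbb E_S F(z_S),\qquad \partial_i(z)=\bar F(z)-\bar F(z^{i\to\bot}),\qquad \mu_\tau=(1-\tau)\bar\rho+\tau\bar\nu .$$
Let $\chi_i(S)$ be $1$ if $i\in S$ and $-1$ otherwise. Then
$$\partial_i(z)=\tfrac12\,\mathbb E_S\big[F(z_{S\cup\{i\}})-F(z_{S\setminus\{i\}})\big]=\mathbb E_S[F(z_S)\chi_i(S)].$$
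The $\chi_i$ are orthonormal with mean zero. By Bessel's inequality, for every $z$,
$$\sum_i\partial_i(z)^2\le\mathrm{Var}_S\,F(z_S)\le\tfrac14.\tag{2}$$
Given $\tau,z,i$, the value $u(x)$ has mean $\sqrt{\tau(1-\tau)}\,\partial_i(z^{i\to x})$ and variance at most $1/(16M)$.

*First moment.* The signed measure $\bar\nu-\bar\rho$ has total mass zero, and $\partial_i(z^{i\to\bot})=0$. So the product rule gives
$$\frac{d}{d\tau}\,\mathbb E_{z\sim\mu_\tau^M}\bar F(z)=\sum_i\mathbb E_z\int\bar F(z^{i\to x})\,d(\bar\nu-\bar\rho)(x)=\frac M3\,\mathbb E_{i,z}\int_X\partial_i(z^{i\to x})\,d(\nu-\rho)(x).$$
The factor $\sqrt{\tau(1-\tau)}$ times the density of $\tau$ equals $1/\pi$. Integrating over $\tau$ and averaging over $F$ proves the identity.

*Second moment.* We have $\tau(1-\tau)(\bar\nu+\bar\rho)\le\mu_\tau$. If $x\sim\mu_\tau$, then $z^{i\to x}$ has the same law as $z$. Hence, for each $\tau$, (2) gives
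$$\mathbb E\int u^2\,d(\bar\nu+\bar\rho)\le\mathbb E_{i,z}\,\partial_i(z)^2+\frac2{16M}\le\frac3{8M}.$$
Multiplying by $3$ finishes the proof. ∎

**Lemma A.2 (Descent).** *Suppose there is a potential $L\ge0$ with $L(0)\le3$ such that, whenever $|u|\le1/4$,*
$$L(p+u)\le L(p)-\int u\,d(\nu_p-\rho_p)+3\int u^2\,d(\nu_p+\rho_p).\tag{3}$$
*Then, with probability at least $1-\delta$, Algorithm 1 ends with a score $p$ such that $T$ accepts $\nu_p/|\nu_p|$ with probability at least $1/2$, and $|\int t\,d(\nu_p-\rho_p)|\le\beta$ for all $t\in\mathcal T_p$.*

*Proof.* We first examine $F_p$ on input $z_S$, where $z\sim\bar\mu^M$. The entries of $z_S$ are independent, and each has law $\mu/6$ on $X$. Given the pattern of blanks, the other entries are independent draws from $\mu/|\mu|$. The statistic $W_t$ has mean $\int t\,d(\mu-\rho_p)$ and variance at most $37/M$. By Chebyshev's inequality, it is within $\beta/2$ of its mean with probability at least $0.998$.

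For $\mu=\rho_p$, there are at least $m$ non-blank entries with probability at least $0.998$. A union bound gives $\mathrm{rej}_p(\rho_p)\le0.11$.

For $\mu=\nu_p$, if some $|\int t\,d(\nu_p-\rho_p)|$ exceeds $\beta$, then $\mathrm{rej}_p(\nu_p)\ge0.998$. Also, $T$ accepts $\nu_p/|\nu_p|$ with probability at least $1-\mathrm{rej}_p(\nu_p)$. It therefore suffices to end with $\mathrm{rej}_p(\nu_p)\le1/2$.

Imagine running Step 2 for all $N$ rounds, producing $p_0,\dots,p_N$. With $\kappa=1/200$, inequality (3) and Lemma A.1 give
$$\mathbb E L(p_{j+1})\le\mathbb E L(p_j)-\frac{3\kappa}{\pi M}\,\mathbb E\big[\mathrm{rej}_{p_j}(\nu_{p_j})-0.11\big]+\frac{27\kappa^2}{8M}.$$
Summing over $j$ and using $L\ge0$ and $L(0)\le3$, we obtain
$$\mathbb E\,\mathrm{rej}_{p_J}(\nu_{p_J})\le0.11+\frac{\pi M}{\kappa N}+\frac{9\pi\kappa}8<0.15 .$$
By Markov's inequality, each attempt reaches a value of at most $0.3$ with probability at least $1/2$. Some attempt does so except with probability $2^{-\ell}\le\delta/2$. By Hoeffding's inequality, all estimates in Step 3 are accurate to within $0.1$ except with probability $\delta/2$. Outside these events, the algorithm stops with $\mathrm{rej}_p(\nu_p)\le1/2$. ∎

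*Proof of Theorem 3.1.* Let $\Psi(a)=e^a$ for $a\le0$ and $\Psi(a)=1+a$ for $a\ge0$, so that $\Psi'=\sigma$. Since $\log\sigma$ is $1$-Lipschitz, $|\sigma(a+b)-\sigma(a)|\le2|b|\sigma(a)$ for $|b|\le1$. Integrating gives
$$\Psi(a+b)\le\Psi(a)+\sigma(a)(b+b^2)\qquad(|b|\le1).\tag{4}$$
Take $L(p)=\frac1R\mathbb E_Q\Psi(-p)+\mathbb E_D\Psi(p)$. Then $L\ge0$ and $L(0)=1+1/R\le3$. We have $\nu_p-D=\frac1RsQ-vD$ and $\frac1RsQ+vD\le\nu_p+D$, so (4) implies (3). Lemma A.2 applies, and with $t=1$ it gives (a).

On $A=\{p>0\}=\{s<1\}$ we have $v=1$. The functions $\mathbf 1_A$, $1-s$ and $t^*$ vanish outside $A$, so each of them satisfies
$$\big|\mathbb E_D[t]-\tfrac1R\mathbb E_Q[st]\big|\le\beta.\tag{5}$$
Taking $t=1-s$ gives (b), because $s(1-s)\le1/4$. Taking $t=\mathbf 1_A$ gives (d). For $R\ge1$ it also gives
$$\mathbb E_Q[1-s]=Q(A)-\mathbb E_Q[s\mathbf 1_A]\le Q(A)-R\,D(A)+R\beta\le d_{\rm TV}(D,Q)+R\beta .$$

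For the first inequality in (c), put $w=st^*/R\ge0$. Then $t^*-w=1-s$. On $A$, the AM–GM inequality gives
$$w=\frac{s(1-s)}{R-s}=2R-1-(R-s)-\frac{R(R-1)}{R-s}\le(\sqrt R-\sqrt{R-1})^2 .$$
By (5), $\mathbb E_D[1-s]\le\mathbb E_Q[w]-\mathbb E_D[w]+\beta\le(\sup w)\,d_{\rm TV}(D,Q)+\beta$.

*Resources.* There are $O(M\ell)$ rounds and verification runs in total. Each uses $O(M)$ samples and one draw of the randomness of $T$. In each round we store the drawn points and the values of $\mathcal T_p$ on them. Given $p_j(x)$, the value $p_{j+1}(x)$ then takes at most $2M$ calls to $T$. So any score can be evaluated with $O(M^2)$ calls, and the total cost is $\mathrm{poly}(M)$. ∎

## Appendix B: Additional Tools

The next lemma replaces both tameness and coefficient bounds. It uses ellipsoidal truncation, in the spirit of [DV04, GSSV24].

**Lemma B.1.** *Let $V$ be spanned by the coordinates of $\phi:X\to\mathbb R^r$. From samples of any $D$, in time $\mathrm{poly}(r,1/\epsilon,\ell)$, one can construct an efficiently decidable set $G$ and an efficiently computable map $\psi:X\to\mathbb R^r$, with $\|\psi\|_2\le1$ and $\psi=0$ outside $G$. With probability at least $1-\delta$:*

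- *$D(G)\ge1-\epsilon$;*
- *every $D$-integrable $q\in V$ satisfies $q\mathbf 1_G=\langle c,\psi\rangle$ for some $c$ with $\|c\|_2\le B\,\mathbb E_D|q|$.*

*Here $B=\mathrm{poly}(r,1/\epsilon,\ell)\ge1$ is a known bound.*

*Proof.* Draw independent samples $S_1,\dots,S_\ell$, each of size $n$, and define the ellipsoids
$$E_j=\Big\{\sum_{x\in S_j}a_x\phi(x):\|a\|_2\le1\Big\}.$$
Let $G=\phi^{-1}(\bigcap_jE_j)$. Each $E_j$ contains $\phi(S_j)$. A possibly degenerate ellipsoid is a subspace intersected with a quadratic inequality, so such sets have VC dimension $O(r^2)$. For a suitable $n=\mathrm{poly}(r,1/\epsilon,\ell)$, the $\epsilon$-net theorem gives $D(\phi\notin E_j)\le\epsilon/\ell$ for all $j$, except with probability $\delta/2$.

Let $\|\cdot\|_j$ be the Euclidean norm on $\mathrm{span}(E_j)$ with unit ball $E_j$. On $W=\bigcap_j\mathrm{span}(E_j)$, put $\|w\|_*^2=\frac1\ell\sum_j\|w\|_j^2$. For $x\in G$, let $\psi(x)$ be the coordinates of $\phi(x)$ in a $\|\cdot\|_*$-orthonormal basis of $W$, padded with zeros. Then $\|\psi\|_2\le1$, and all these objects are computable by linear algebra.

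For the analysis, consider the integrable members of $V$ modulo those that vanish $D$-almost everywhere, with the $L_1(D)$ norm. Take an Auerbach basis $q_1,\dots,q_{r'}$ of this space. Thus $r'\le r$, $\mathbb E_D|q_i|=1$, and the coefficients of any $q$ are at most $\mathbb E_D|q|$ in absolute value. The null functions form a finite-dimensional space, so almost surely they all vanish on the samples.

By Markov's inequality, except with probability $2^{-\ell}\le\delta/2$, some $j$ has $\sum_{x\in S_j}\sum_i|q_i(x)|\le2nr$. For this $j$, every integrable $q=\langle a,\phi\rangle$ and every $w\in W$ satisfy
$$|\langle a,w\rangle|\le\|w\|_j\sum_{x\in S_j}|q(x)|\le\sqrt\ell\,\|w\|_*\cdot2nr\,\mathbb E_D|q| .$$
So we may take $B=2nr\sqrt\ell$. ∎

*Proof of Corollary 3.2.* Apply Lemma B.1 with parameters $\epsilon/2$ and $\delta/2$, and set $\beta=\epsilon/(4RB)$ and $m=\lceil C/\beta^2\rceil$. Let $T$ accept when the mean of $\psi$ on its input is within $\beta$ of the mean on $m$ fresh samples from $D$. An empirical mean of $\psi$ has expected squared error at most $1/m$. So $T$ accepts $D$ with probability at least $0.9$, and any distribution accepted with probability at least $1/2$ has $\psi$-mean within $2\beta$ of $\mathbb E_D\psi$.

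Apply Theorem 3.1 with failure probability $\delta/2$, and output $s\mathbf 1_G$. By (a), $\|\int\psi\,d(\nu-D)\|_2\le3\beta$. For nonnegative $q\in V$, which we may assume is integrable,
$$\mathbb E_Q[s\mathbf 1_Gq]\le R\int q\mathbf 1_G\,d\nu\le R(1+3\beta B)\,\mathbb E_D[q]\le(R+\epsilon)\,\mathbb E_D[q].$$
For $R=(1+\alpha)^2/(4\alpha)$ we have $(\sqrt R-\sqrt{R-1})^2=\alpha$, so (c) gives the rejection bound.

For $R=1+1/\alpha$, output $\mathbf 1_{G\setminus A}\le s\mathbf 1_G$ instead. Combining (d) with $Q(A)\le D(A)+d_{\rm TV}(D,Q)$ gives $D(A)\le\alpha\,d_{\rm TV}(D,Q)+2\beta$, which suffices. ∎

## Appendix C: Learning with Distribution Shift, Omitted Details

### C.1 General Halfspaces

**Lemma C.1.** *Let $Z$ be standard normal and $\xi\in(0,1/10]$. For every $t\in[-\infty,\infty]$ there is a polynomial $q\ge\mathbf 1_{[t,\infty)}$ of degree $O(\log(1/\xi))$ with $\mathbb E\,q(Z)\le C(\Pr[Z\ge t]+\xi)$.*

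*Proof.* For $t\le1$ take $q=1$. For $t>t_0=\sqrt{2\log(1/\xi)}$ use the polynomial for $t_0$. So assume $1\le t\le t_0$.

Let $H_j$ be the orthonormal Hermite polynomials, and let $K_n=\sum_{j\le n}H_j(t)^2$. If $H_n(t)\ne0$, the Chebyshev–Markov–Stieltjes construction [Fre71, §I.5] gives a polynomial $q\ge\mathbf 1_{[t,\infty)}$ of degree at most $2n$ with $\mathbb E\,q(Z)\le\Pr[Z\ge t]+1/K_n$. Consecutive $H_j$ have no common zero, so one of any two consecutive values of $n$ qualifies.

Mehler's formula states that
$$S(a):=\sum_ja^jH_j(t)^2=(1-a^2)^{-1/2}e^{at^2/(1+a)} .$$
For $a_1=1-\frac1{2t^2}$ and $a_2=1-\frac1{4t^2}$, both $S(a_1)$ and $S(a_2)$ are $\Theta(te^{t^2/2})$. Moreover,
$$K_n\ge S(a_1)-(a_1/a_2)^nS(a_2)\ge S(a_1)-e^{-n/(4t^2)}S(a_2).$$
Hence some qualifying $n=O(t^2)$ has $1/K_n=O(e^{-t^2/2}/t)=O(\Pr[Z\ge t])$. ∎

*Proof of Theorem 4.2.* Set $\xi=\epsilon\eta/C$. Under the Gaussian marginal, a halfspace with training error $O(\mathrm{opt})+\xi$ can be found in time $\mathrm{poly}(d,1/\xi,\ell)$ with probability $1-\delta/2$ [DKS18, DKTZ22]. Write it as $h=\mathbf 1\{z\ge b\}$, where $z=\langle w,x\rangle$ and $\|w\|_2=1$.

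Partition $(-\infty,b)$ and $[b,\infty)$ into $O(1/\xi)$ intervals $I$, each of Gaussian mass at most $\xi$. Let $V$ be spanned by the products of $\mathbf 1\{z\in I\}$ with the monomials in $x$ of degree $O(\log(1/\xi))$.

Fix any halfspace $f$. Write $f=\mathbf 1\{az+cz'\ge b'\}$, where $c\ge0$ and $z'$ is the coordinate along a unit vector orthogonal to $w$. The function $\mathrm{dis}(z)=\Pr[f\ne h\mid z]$ is monotone on each side of $b$. Therefore
$$\sum_I\Pr[z\in I]\,\sup_I\mathrm{dis}\le\Pr_D[f\ne h]+2\xi=O(\mathrm{err}_{\rm train}(f)+\xi).$$

For each $z\in I$, the values of $z'$ at which $f\ne h$ form a half-line, possibly empty or all of $\mathbb R$. These half-lines point in the same direction. So their union lies in a closed half-line of Gaussian mass $\sup_I\mathrm{dis}$. Let $q_I(z')$ be the majorant of this half-line from Lemma C.1, reflected if necessary. Then $q=\sum_I\mathbf 1\{z\in I\}\,q_I(z')$ lies in $V$ and satisfies
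$$q\ge|f-h|,\qquad \mathbb E_D[q]=O(\mathrm{err}_{\rm train}(f)+\xi).$$

Take the deterministic selector $g$ of Corollary 3.2, with both $\alpha$ and the additive error equal to $\eta/2$. Its rejection rate is at most $\eta$. The error is at most
$$\mathrm{err}_{\rm test}(f)+\mathbb E_Q[gq]\le\mathrm{err}_{\rm test}(f)+O(\mathrm{err}_{\rm train}(f)/\eta)+\epsilon .$$
The runtime follows from $\dim V=d^{O(\log(1/\xi))}$. ∎

### C.2 Sandwiched Classes

We combine Lemma B.1 with the Chow-matching test of [CKK+24] and the multiaccurate training step of [Sta26].

*Proof of Proposition 4.3.* Obtain $G,\psi,B$ from Lemma B.1 with $D(G)\ge1-\epsilon/2$, and set $\beta=\epsilon/(20B)$. Every mean below is estimated from fresh samples to Euclidean accuracy $\beta/4$. By Hoeffding's inequality, polynomially many samples keep the total failure probability below $\delta$.

*Training.* The logistic loss
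$$\Lambda(c)=\mathbb E_{D^{\rm train}}\big[\log(1+e^{\langle c,\psi\rangle})-y\langle c,\psi\rangle\big]$$
is nonnegative and $\frac14$-smooth, and $\Lambda(0)=\log2$. Its gradient is $\mathbb E[(h-y)\psi]$, where $h=1/(1+e^{-\langle c,\psi\rangle})$. Starting from $c=0$, subtract the estimated gradient as long as its norm exceeds $3\beta/4$. Each step lowers $\Lambda$ by $\Omega(\beta^2)$. After $O(\beta^{-2})$ steps we therefore have $\|\mathbb E_{D^{\rm train}}[(h-y)\psi]\|_2\le\beta$.

*Testing.* Estimate the mean of $(h\psi,\,(1-h)\psi,\,1-\mathbf 1_G)$ under $D$ and under $Q$. Accept and output $h$ if the estimates differ by at most $\beta/2$. This happens when $Q=D$. Upon acceptance, the true means differ by at most $\beta$.

*Soundness.* For $f\in\mathcal F$, put $q_0=p_+\ge f$ and $q_1=1-p_-\ge1-f$. Both are nonnegative with $D$-mean at most $2$, so their coefficient vectors in Lemma B.1 have norm at most $2B$. Replacing $Q$ by $D$, and then $h$ by $y$, gives
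$$\begin{aligned}\mathbb E_Q|h-f|&\le Q(X\setminus G)+\mathbb E_Q\big[\mathbf 1_G\,(hq_1+(1-h)q_0)\big]\\&\le\epsilon/2+9B\beta+\mathbb E_{D^{\rm train}}\big[\mathbf 1_G\,(yq_1+(1-y)q_0)\big].\end{aligned}$$
Pointwise, $0\le yq_1+(1-y)q_0\le|f-y|+p_+-p_-$. Hence $\mathbb E_Q|h-f|\le\mathrm{err}_{\rm train}(f)+\gamma+\epsilon$. Add $\mathrm{err}_{\rm test}(f)$ and take the infimum over $f$. ∎

## Appendix D: Application to Testable Learning

A *tester-learner* with excess error $\gamma\le1$ receives $m$ labeled samples from a distribution $P$ with marginal $Q$. If $Q=D$, it accepts with probability at least $1-\delta$, whatever the labels. For every $P$, the probability that it accepts with error above $\inf_{f\in\mathcal F}\mathrm{err}_P(f)+\gamma$ is at most $\delta$.

**Theorem D.1.** *Given a sampler for $D$, any tester-learner with $\delta\le0.1$ can be converted into one that accepts whenever $d_{\rm TV}(D,Q)\le\theta$ and has excess error $\gamma+\theta+\epsilon$. The failure probability and resource bounds are those of Theorem 5.1.*

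*Proof.* Run Algorithm 1 on $X\times\{0,1\}$, with $T$ the tester-learner and $\beta=\epsilon/10$. For a score $p(x,y)$, put
$$b(x)=\log\big(e^{p(x,0)}+e^{p(x,1)}\big),\qquad s=\sigma(-p),\qquad v=\sigma(b),\qquad w(y\mid x)=e^{p(x,y)-b(x)} .$$
Let $U$ be the measure $(1-v)D$ with uniform labels, and let $D_w$ be $D$ with labels drawn from $w$. Use
$$\nu_p=sP+U,\qquad\rho_p=vD_w+U,\qquad\mathcal T_p=\{1,\mathbf 1_A\},\quad\text{where }A=\{x:b(x)>0\}.$$
The marginal of $\rho_p$ is $D$, so $T$ accepts it with probability at least $0.9$. The two scores at a point $x$ are evaluated together, so the resource bounds are unchanged.

Take $L(p)=\mathbb E_P\Psi(-p)+\mathbb E_D\Psi(b)$, so that $L(0)=2+\log2\le3$. Adding $u$ to $p$, where $|u|\le1/4$, changes $b$ by
$$\log\mathbb E_w[e^u]\le a:=\mathbb E_w[u+u^2],\qquad\text{and}\qquad a^2\le2\,\mathbb E_w[u^2].$$
By (4) and the monotonicity of $\Psi$, the value $\Psi(b)$ increases by at most $v\,\mathbb E_w[u+3u^2]$. Together with (4) for the first term of $L$, this proves (3). So Lemma A.2 applies.

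We have $s=1$ outside $A$ and $v=1$ on $A$. Therefore
$$\mathbb E_P[1-s]=Q(A)-\nu_p(A)\le Q(A)-D(A)+\beta\le d_{\rm TV}(D,Q)+\beta .$$
Estimate $\mathbb E_P[1-s]$ to within $\beta$, and reject if the estimate exceeds $\theta+2\beta$. This does not happen when $d_{\rm TV}(D,Q)\le\theta$.

Otherwise, run the tester-learner on $\nu_p/|\nu_p|$ until it accepts, as in Theorem 4.1. Its hypothesis $h$ satisfies
$$\int|h-y|\,d\nu_p\le\int|f-y|\,d\nu_p+(1+\beta)\gamma\qquad\text{for every }f\in\mathcal F.$$
The measure $U$ contributes $|U|/2$ to both integrals. Cancelling it and adding back the rejected mass gives $\mathrm{err}_P(h)\le\mathrm{err}_P(f)+\gamma+\theta+4\beta$. ∎
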